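# A short proof of the approximation theorem for complex modReLU networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragea, Lee, Maly, Pfander and Voigtlaender proved that complex modReLU networks with polynomially bounded weights approximate $W^{n,\infty}$ functions on a cube in $\mathbb C^d$ at an essentially optimal rate. We give a short proof that uses only Taylor expansion and finite-dimensional linear algebra. The network is written down in closed form. The proof also strengthens the theorem: two hidden layers suffice, the logarithmic factors disappear, and the bound on the weights improves from $\varepsilon^{-44d}$ to $\varepsilon^{-1-6d/n}$.

## 1. The result

Write $t_+=\max\{t,0\}$ and $\operatorname{sgn}z=z/|z|$, with $\operatorname{sgn}0=0$. The modReLU function is

$$\sigma(z)=(|z|-1)_+\operatorname{sgn}z,\qquad z\in\mathbb C .$$

A *network with $L$ layers* computes $A_L\circ\sigma\circ A_{L-1}\circ\dots\circ\sigma\circ A_1$, where the $A_\ell$ are complex affine maps and $\sigma$ acts coordinatewise. It has $L-1$ hidden layers. Its *weights* are the matrix entries and biases of the $A_\ell$. An *architecture* prescribes the layer sizes and which weights may be nonzero. Only those weights are counted.

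Identify $z\in\mathbb C^d$ with $x=(\operatorname{Re}z,\operatorname{Im}z)\in\mathbb R^{2d}$, and let $Q=[0,1]^{2d}$. Let $\mathcal F_{n,d}$ be the set of functions $g:Q\to\mathbb C$ whose real and imaginary parts are $C^{n-1}$, with all derivatives of order at most $n-1$ bounded by $1$ and those of order $n-1$ being $1$-Lipschitz.

The main theorem of [1] is the following.

**Theorem A** (Caragea, Lee, Maly, Pfander, Voigtlaender). *For all $d,n\ge1$ there is $C=C(d,n)$ with the following property. For every $\varepsilon\in(0,1)$ there is an architecture with at most $C\ln(2/\varepsilon)$ layers and at most $C\varepsilon^{-2d/n}\ln^2(2/\varepsilon)$ weights such that every $g\in\mathcal F_{n,d}$ is approximated within $\varepsilon$, uniformly on $Q$, by a network of this architecture with all weights bounded by $C\varepsilon^{-44d}$.*

We prove the following.

**Theorem B.** *For all $d,n\ge1$ there is $C=C(d,n)$ with the following property. For every $\varepsilon\in(0,1)$ there is an architecture with three layers (two hidden) and at most $C\varepsilon^{-2d/n}$ weights such that every $g\in\mathcal F_{n,d}$ is approximated within $\varepsilon$, uniformly on $Q$, by a network of this architecture with all weights bounded by $C\varepsilon^{-1-6d/n}$. Only the weights of the output layer depend on $g$.*

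Theorem B implies Theorem A, because $\ln(2/\varepsilon)\ge\ln2$ and $1+6d/n\le7d$.

**Previous work.** To my knowledge, the only earlier proof of Theorem A is the original one, which emulates Yarotsky's deep ReLU construction [3]. Geuchen and Voigtlaender [2] later showed that one hidden layer with $O(\varepsilon^{-2d/n})$ neurons suffices for $C^n$ functions, for a class of activations that includes the modReLU. Their theorem does not bound the size of the weights, so it does not imply Theorem A.

The weight bound matters because the matching lower bound depends on it. By [1, §7], the exponent $2d/n$ cannot be lowered for networks of polylogarithmic depth with polynomially bounded weights. We neither use nor reprove that separate result.

For real networks there are related results with controlled weights [4, 5, 8] and with two hidden layers [6, 7].

**What is new.** The contributions are Theorem B and its proof. The idea is to expand $\sigma$ at two points. Near $1$, a single neuron computes the ReLU of the real part of its input. Near $2$, a fixed number of neurons multiply $r$ complex numbers at once. Two hidden layers therefore compute products of ReLUs, and sums of such products approximate smooth functions. Section 3 compares the proofs and credits the ingredients.

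## 2. Proof of Theorem B

Implied constants are absolute in Lemma 1, depend only on $r$ in Lemma 2, and depend only on $d$ and $n$ afterwards. For $\lambda,u\in\mathbb C^r$ we write $\lambda\cdot u=\sum_k\lambda_ku_k$.

**Lemma 1 (a ReLU).** *For all $v\in\mathbb C$,*

$$\sigma(1+v)=(\operatorname{Re}v)_++O(|v|^2).$$

*Proof.* For $|v|\le\frac12$ we have

$$|1+v|-1=\operatorname{Re}v+O(|v|^2),\qquad \operatorname{sgn}(1+v)=1+O(|v|).$$

Apply the $1$-Lipschitz map $t\mapsto t_+$ to the first identity and multiply by the second. For $|v|>\frac12$, both $|\sigma(1+v)|$ and $(\operatorname{Re}v)_+$ are at most $|v|\le2|v|^2$. ∎

**Lemma 2 (a product).** *For each $r\ge2$ there are $J\in\mathbb N$, numbers $\gamma_1,\dots,\gamma_J\in\mathbb C$ and vectors $\lambda_1,\dots,\lambda_J\in\mathbb C^r$ such that, for all $u\in\mathbb C^r$,*

$$\sum_{j=1}^J\gamma_j\,\sigma(2+\lambda_j\cdot u)=u_1\cdots u_r+O(|u|^{2r}).$$

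*Proof.* For $|v|\le1$, the binomial series gives the absolutely convergent expansion

$$\sigma(2+v)=2+v-\Big(1+\frac v2\Big)^{1/2}\Big(1+\frac{\bar v}2\Big)^{-1/2}=\sum_{p,q\ge0}a_{p,q}\,v^p\bar v^q,$$

in which $a_{r,0}=-2^{-r}\binom{1/2}{r}\ne0$. Let $T(v)$ be the sum of the terms with $p+q<2r$. Then

$$\sigma(2+v)=T(v)+O(|v|^{2r}).\tag{1}$$

This also holds for $|v|>1$, where both $\sigma(2+v)$ and $T(v)$ are $O(|v|^{2r})$.

Let $V$ be the finite-dimensional complex vector space of functions of $\xi\in\mathbb C^r$ that are polynomials in $\xi,\bar\xi$ of degree less than $2r$. Point evaluations span the dual of $V$, since only the zero function is annihilated by all of them. Taking the coefficient of $\xi_1\cdots\xi_r$ is a linear functional on $V$. Hence there are finitely many $\gamma_j\in\mathbb C$ and $\lambda_j\in\mathbb C^r$ such that

$$\sum_j\gamma_j\,f(\lambda_j)=\frac{\text{coefficient of }\xi_1\cdots\xi_r\text{ in }f}{r!\,a_{r,0}}\qquad\text{for all }f\in V.$$

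Apply this to $f(\xi)=T(\xi\cdot u)$. The monomial $\xi_1\cdots\xi_r$ occurs only in the term $a_{r,0}(\xi\cdot u)^r$, where its coefficient is $r!\,a_{r,0}\,u_1\cdots u_r$. Thus $\sum_j\gamma_jT(\lambda_j\cdot u)=u_1\cdots u_r$, and (1) finishes the proof. ∎

From now on let $r=2d+n-1$, so that $r\ge2$. A *ramp* is either the constant function $1$ or a function $(x_l-b)_+$ on $Q$, with $1\le l\le2d$ and $b\in[-2,2]$.

**Lemma 3 (sums of products of ramps).** *For each integer $N\ge1$ there are $M=O(N^{2d})$ functions $B_1,\dots,B_M$, each a product of $r$ ramps, such that every $g\in\mathcal F_{n,d}$ satisfies*

$$g=\sum_{m=1}^Mc_mB_m+O(N^{-n})\quad\text{on }Q$$

*for some complex numbers $c_m=O(N^{2d})$.*

*Proof.* Consider the hat function

$$\Lambda(t)=(1-N|t|)_+=N\big[(t+\tfrac1N)_+-2t_++(t-\tfrac1N)_+\big].\tag{2}$$

For each grid point $a\in\{0,\frac1N,\dots,1\}^{2d}$ put $\phi_a(x)=\prod_{l=1}^{2d}\Lambda(x_l-a_l)$. The $\phi_a$ are nonnegative and sum to $1$ on $Q$. Moreover, $\phi_a(x)=0$ unless $\|x-a\|_\infty<1/N$.

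Let $P_a$ be the Taylor polynomial of $g$ at $a$ of degree $n-1$. Taylor's theorem gives $g(x)-P_a(x)=O(|x-a|^n)$, so

$$\Big|g-\sum_a\phi_aP_a\Big|\le\sum_a\phi_a\,|g-P_a|=O(N^{-n}).$$

By (2), each $\phi_a$ is a combination of $3^{2d}$ products of $2d$ ramps, with coefficients $O(N^{2d})$. Each $P_a$ is a combination of the monomials $x^\alpha$, $|\alpha|\le n-1$, with coefficients $O(1)$. Each of these monomials is a product of $n-1$ ramps, because $x_l=(x_l)_+$ on $Q$ and $1$ is a ramp. Multiplying out $\sum_a\phi_aP_a$ gives $O(N^{2d})$ terms of the required form, in which only the coefficients depend on $g$. ∎

**Proof of Theorem B.**

*The building block.* For $0<h\le1$ and $w\in\mathbb C^r$ define

$$G_h(w)=h^{-r}\sum_{j=1}^J\gamma_j\;\sigma\Big(2+h^{1-r}\sum_{k=1}^r\lambda_{jk}\,\sigma(1+h^rw_k)\Big),\tag{3}$$

where $\gamma_j$ and $\lambda_j=(\lambda_{j1},\dots,\lambda_{jr})$ come from Lemma 2. Suppose that all $|w_k|\le4$. By Lemma 1,

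$$y_k:=h^{-r}\sigma(1+h^rw_k)=(\operatorname{Re}w_k)_++O(h^r).$$

In particular $y_k=O(1)$. Lemma 2 with $u=hy$ now gives

$$G_h(w)=y_1\cdots y_r+O(h^r)=\prod_{k=1}^r(\operatorname{Re}w_k)_++O(h^r).\tag{4}$$

*The network.* Every ramp is the positive part of the real part of one of the complex affine functions

$$1,\qquad z_l-b,\qquad -iz_l-b\qquad(1\le l\le d,\ \ b\in[-2,2]).$$

All of these have modulus at most $4$ on $Q$. For each product $B_m$ in Lemma 3, let $W_m(z)\in\mathbb C^r$ list the affine functions belonging to its $r$ factors, and set

$$F(z)=\sum_{m=1}^Mc_m\,G_h(W_m(z)).\tag{5}$$

*The error.* Since $\sum_m|c_m|=O(N^{4d})$, Lemma 3 and (4) give

$$|g-F|=O(N^{-n}+N^{4d}h^r)\quad\text{on }Q.$$

Choose $h$ by $h^r=N^{-n-4d}$. The error is then at most $C_0N^{-n}$, where $C_0=C_0(d,n)$. It is at most $\varepsilon$ for

$$N=\lceil(C_0/\varepsilon)^{1/n}\rceil=O(\varepsilon^{-1/n}).$$

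*The size.* Formulas (3) and (5) display $F$ as a network with two hidden layers, and we read off its weights.

| Layer | Neurons | Number of weights | Size of weights |
|---|---|---|---|
| first hidden | $Mr$ | at most $2Mr$ | at most $3$ |
| second hidden | $MJ$ | at most $MJ(r+1)$ | $O(h^{1-r})=O(N^{n+4d})$ |
| output | $1$ | at most $MJ$ | $O(N^{2d}h^{-r})=O(N^{n+6d})$ |

There are $O(N^{2d})=O(\varepsilon^{-2d/n})$ weights, each of size $O(N^{n+6d})=O(\varepsilon^{-1-6d/n})$. The function $g$ enters only through the output weights $c_m\gamma_jh^{-r}$, so the architecture does not depend on $g$. ∎

## 3. Comparison and credits

**What has been simplified.** The proof in [1] occupies Sections 2–6 and Appendices A.1–A.4 of that paper. Both proofs start from local Taylor polynomials. The remaining steps compare as follows.

| Step in [1] | Here |
|---|---|
| Networks for the identity, $\operatorname{Re}$ and $\operatorname{Im}$; Lipschitz continuity of $\sigma$; a network for the ReLU (§§2–3, A.1) | One neuron (Lemma 1) |
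| Iterated sawtooth approximation of $(\operatorname{Re}z)^2$, with inductive size and error bounds (§3) | Not needed |
| Real and complex products by polarization; error propagation along chains of products (§4, §6, A.4) | One layer (Lemma 2) |
| A partition of unity adapted to $\sigma$ (§5) | Ordinary hat functions |
| Depth matching and a calculus for composing and adding networks (A.2, A.3) | Weights read off from (3) and (5) |

Unlike [2], the proof also needs no Fourier analysis and no approximation by polynomials of growing degree.

**Why the remainder in Lemma 2 has order $2r$.** The exponent $44d$ in Theorem A does not depend on $n$. An ordinary $r$-th order difference quotient corresponds to a remainder $O(|u|^{r+1})$ in Lemma 2. With that remainder, accuracy $\delta$ in the product would cost weights of size $\delta^{-r}$, and $r$ grows with $n$. Cancelling every unwanted term of degree below $2r$ lowers the cost to $\delta^{-1}$. The duality argument gives this cancellation with no extra work.

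**Sources of the ideas.**

- *Lemma 1.* The identity $\sigma(1+t)=t_+$ for real $t\ge-2$ is used in [1, §3], after a separate network has approximated the real part. Lemma 1 shows that this preliminary network is unnecessary. For real activations, recovering the ReLU from a kink is a known device; see Zhang, Lu and Zhao [9].
- *Lemma 2.* Extracting monomials from a smooth activation by differences in the weights is classical [10, 11]. Complex versions appear in [2, 12], and a fixed-size real product network appears in [13]. Cancelling higher-order terms is the principle behind Richardson extrapolation.
- *Lemma 3.* This is Yarotsky's localized Taylor approximation [3], in the form with hat functions and monomials found in [4], multiplied out. Ohn and Kim [4] also suggested that an activation with both a piecewise linear part and a curved part should give better approximation results. The modReLU behaves in these two ways near $1$ and near $2$.

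None of the cited results is used in Section 2.
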